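# Reachable deadlocks in open shops: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eggermont, Schrijver and Woeginger proved that it is NP-complete to decide whether an open shop can reach a deadlock, even if every machine has capacity at most three and every job needs at most four machines. We give a short proof based on one double count. The same count lowers the two bounds to two and three. Unless P = NP, neither can be lowered further.

## 1. The problem, previous work, and what is new

An *open shop* has finitely many machines and jobs. Each machine $M$ has a positive integer capacity $\mathrm{cap}(M)$, and is *full* when it holds that many jobs. Each job *needs* a given set of machines, which it may visit in any order. Initially all jobs wait outside the shop. There are two kinds of move:

- A job enters a non-full machine that it needs and has not yet visited. It releases its previous machine, if any.
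- A job that has visited all the machines it needs leaves the shop for good.

A *deadlock* is a state in which some job has not left and no move is possible. The problem **Reachable Deadlock** asks whether some sequence of moves leads from the initial state to a deadlock.

**Previous work.** The best results I know are those of Eggermont, Schrijver and Woeginger [1]. Their main hardness theorem is the following.

> **Theorem A** ([1, Theorem 6.1]). Reachable Deadlock is NP-complete, even if every machine has capacity at most 3 and every job needs at most 4 machines.

They also solve the problem in polynomial time when every job needs at most two machines, and when all capacities are one [1, Theorems 7.3 and 8.3]. These results leave undecided the case of capacity two and the case of three machines per job.

Their proof of Theorem A is a reduction from three-dimensional matching. To recover a matching from a deadlock, it takes a minimum blocking set of machines and works out which job sits on which machine. This takes three structural lemmas, several inductions along a chain of machines, and a final case distinction. I know of no other proof. Numbering and comparisons refer to the arXiv version of [1]; I have not seen the full text of the published versions or of the related thesis [2].

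**What is new.** Section 2 gives a complete, short proof of the following statement, which implies Theorem A.

> **Theorem 1.** Reachable Deadlock is NP-complete, even if every machine has capacity 2 and every job needs at most 4 machines.

The construction is balanced so that one tight count replaces the whole structural analysis. We never have to determine where any job sits in a deadlock. Section 3 adds one local replacement and obtains the optimal bounds.

> **Theorem 2.** Reachable Deadlock is NP-complete, even if every machine has capacity at most 2 and every job needs at most 3 machines.

From [1] I keep the source problem and the idea of turning triples into machines and elements into jobs. The schedule in Lemma 3 below is essentially that of [1, Lemma 4.4]. No result of [1] is assumed. The only outside fact used for Theorems 1 and 2 is the NP-completeness of the following problem [3, p. 221], which is also the starting point in [1].

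> **Three-Dimensional Matching.** We are given disjoint sets $A=\{a_1,\dots,a_n\}$, $B=\{b_1,\dots,b_n\}$, $C=\{c_1,\dots,c_n\}$ and a set $T\subseteq A\times B\times C$ of triples. Each element lies in at most three triples. Is there a *perfect matching*, that is, a set $T'\subseteq T$ such that each element lies in exactly one triple of $T'$?

We may assume $n\ge2$.

## 2. Proof of Theorem 1

### Deadlocks as assignments

A *jam* is a nonempty set $X$ of machines, together with an assignment of some of the jobs to machines of $X$, such that:

- each $M\in X$ is assigned exactly $\mathrm{cap}(M)$ jobs, and no job is assigned twice;
- each job assigned to $M$ needs $M$ and at least one other machine of $X$.

**Lemma 3.** *A deadlock is reachable if and only if there is a jam.*

*Proof.* In a reachable deadlock, every job that has not left still has a machine to visit, and that machine is full. Hence the full machines and their occupants form a jam.

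Conversely, take a jam. Run the unassigned jobs through the empty shop one at a time. Then, one at a time, let each assigned job visit its machines outside $X$ and stop on the machine to which it is assigned. Now all machines of $X$ are full. Every remaining job still has machines to visit, and they all lie in $X$. This is a deadlock. ∎

A jam can be checked in polynomial time, so Reachable Deadlock is in NP.

### The construction

Take an instance of Three-Dimensional Matching. The machines are the triples $t\in T$ and $n$ *ring machines* $R_1,\dots,R_n$, with $R_{n+1}=R_1$. All have capacity 2.

Each job needs one machine called its *head* and some others called its *tails*. These names are used only in the analysis. For each $i=1,\dots,n$ there are four jobs:

| job | head | tails |
|---|---|---|
| the ring job $Q_i$ | $R_i$ | $R_{i+1}$ |
| the element job $J_e$, for each $e\in\{a_i,b_i,c_i\}$ | $R_i$ | the triples containing $e$ |

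The construction takes polynomial time, and every job needs at most four machines. By Lemma 3, it remains to show that there is a jam if and only if there is a perfect matching.

### A perfect matching gives a jam

Given a perfect matching $T'$, let $X=T'\cup\{R_1,\dots,R_n\}$. Every job needs two machines of $X$. Assign $Q_i$ and $J_{a_i}$ to $R_i$. For each $t=(a,b,c)\in T'$, assign $J_b$ and $J_c$ to $t$. This is a jam.

### A jam gives a perfect matching

Take a jam with machine set $X$.

*The count.* Let every machine of $X$ pay one coin to each job of which it is the head, and two coins to each job of which it is a tail. Jobs are paid whether or not they are assigned. A triple in $X$ pays $2+2+2=6$ coins. A ring machine in $X$ pays $1+1+1+1+2=6$ coins. Thus each $M\in X$ pays $3\,\mathrm{cap}(M)$ coins, and the total paid is three times the number of assigned jobs.

An assigned job needs at least two machines of $X$, and at most one of them is its head. So it receives at least $1+2=3$ coins. This accounts for all the coins. Hence each assigned job receives exactly three coins, necessarily from its head and exactly one tail, and every other job receives nothing.

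Write $x(M)=1$ if $M\in X$ and $x(M)=0$ otherwise. We have shown that every job $J$ satisfies

$$
x(\text{head of }J)=\sum_{M\text{ a tail of }J}x(M). \tag{1}
$$

*The matching.* Every machine is a tail of some job, and every head is a ring machine. Since $X$ is nonempty, (1) shows that $X$ contains a ring machine. For the ring jobs, (1) reads $x(R_i)=x(R_{i+1})$, so $X$ contains all ring machines. For the element jobs, (1) now says that every element lies in exactly one triple of $X$. So $X\cap T$ is a perfect matching.

This proves Theorem 1, and hence Theorem A. ∎

## 3. Proof of Theorem 2

Modify the construction as follows. For each job $J$ with head $R$ and three tails $t_1,t_2,t_3$, add a new machine $W$ of capacity 1. Replace $J$ by two jobs:

- $J'$, with head $R$ and tails $t_1,W$;
- $J''$, with head $W$ and tails $t_2,t_3$.

Every job now needs at most three machines.

*A perfect matching gives a jam.* Start from the jam built from $T'$ in Section 2, and treat each replaced job $J$ as follows. If $t_1\in T'$, let $J'$ take the place of $J$ and leave $J''$ unassigned. Otherwise add $W$ to $X$. One of $J',J''$ needs the machine to which $J$ was assigned. Assign it there, and assign the other one to $W$. Each of the two needs $W$ and one other machine of $X$, so the result is a jam.

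*A jam gives a perfect matching.* An old machine in $X$ pays six coins, as before. A new machine $W\in X$ pays $2+1=3\,\mathrm{cap}(W)$ coins. So the count again gives (1) for all jobs. For $J'$ and $J''$ it reads

$$
x(R)=x(t_1)+x(W),\qquad x(W)=x(t_2)+x(t_3).
$$

Together these give (1) for the original job $J$. They also show that $W\in X$ implies $R\in X$. Hence the old machines in $X$ form a nonempty set satisfying (1) for all the original jobs. The last step of Section 2 used nothing else, so $X\cap T$ is a perfect matching. ∎

## 4. The bounds are optimal

Nothing from here on is needed for Theorems A, 1 or 2.

**Corollary 4.** *Fix positive integers $c$ and $k$. Restrict Reachable Deadlock to shops with capacities at most $c$ and at most $k$ machines per job. The problem is in P if $c=1$ or $k\le2$, and is NP-complete otherwise.*

*Proof.* The hard cases follow from Theorem 2. The polynomial cases are due to [1]. Lemma 3 gives short proofs of them as well.

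*All capacities are one.* We claim that a jam exists if and only if the bipartite job–machine incidence graph has a cycle. Given a cycle, assign each job on it to the machine preceding it; this is a jam. Conversely, the machines and assigned jobs of a jam span a subgraph with $2|X|$ vertices and at least $2|X|$ edges, which contains a cycle.

*Every job needs at most two machines.* Discard the jobs that need fewer than two machines, since no jam assigns them. Call a set $Y$ of machines *fillable* if each $M\in Y$ can be given $\mathrm{cap}(M)$ jobs that need it, with no job used twice. This can be tested by one maximum flow computation. Subsets of fillable sets are fillable.

If there are no machines, there is no jam. If the set of all machines is nonempty and fillable, we have a jam. Otherwise, by dropping machines one at a time, find an inclusion-minimal non-fillable set $Y$. It is nonempty.

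Suppose the machine set $X$ of some jam meets $Y$. The jam fills $Y\cap X$ with jobs whose two machines both lie in $X$. By minimality $Y\setminus X$ is fillable, and the jobs that fill it each need a machine outside $X$. The two sets of jobs are disjoint, so $Y$ is fillable, a contradiction.

Thus deleting $Y$, and all jobs that need a machine of $Y$, leaves the jams unchanged. We delete them and repeat. Each round removes at least one machine. ∎

## Appendix. The other hardness theorem of [1]

Theorem 5.1 of [1] states that it is NP-complete to decide whether a given state $t$ is reachable from a given state $s$. Its proof can also be shortened. The reduction below is the one in [1] with the machines $T(\ell)$ and the jobs $J'(\ell)$ deleted. This removes the need for Lemma 5.2 of that paper.

A job that needs $k$ machines moves at most $k+1$ times, so the problem is in NP. For hardness we reduce from 3-SAT with three distinct variables in each clause, which is NP-complete [3].

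There is a machine $S_\ell$ of capacity 1 for each literal $\ell$, a machine $U_\ell=U_{\neg\ell}$ of capacity 2 for each variable, and a machine $V_c$ of capacity 3 for each clause $c$. The jobs are as follows.

| job | position in $s$ | still to visit in $s$ | position in $t$ |
|---|---|---|---|
| $J_\ell$, for each literal $\ell$ | on $S_\ell$ | $U_\ell$ | on $U_\ell$ |
| $K_{c,\ell}$, for each $c$ and $\ell\in c$ | on $V_c$ | $S_\ell$ | has left |
| $L_{c,\ell}$, for each $c$ and $\ell\in c$ | has not entered | $U_\ell,V_c$ | has left |

Given a satisfying assignment, first move $J_\ell$ for every true literal $\ell$. For each clause $c$, send one job $K_{c,\ell}$ with $\ell$ true through $S_\ell$ and out of the shop. Now every $U$-machine and every $V$-machine has a free place, so the $L$-jobs can run through the shop one at a time. Finally, move the remaining $J$-jobs and finish the remaining $K$-jobs one at a time. This reaches $t$.

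Conversely, take a sequence of moves from $s$ to $t$. Call $\ell$ true if $J_\ell$ moves before $J_{\neg\ell}$. Suppose that all literals of some clause $c$ are false, and let $\ell\in c$ be the one whose job $J_\ell$ moves first. Until that move, the three $S$-machines of $c$ are occupied, so the three $K$-jobs of $c$ keep $V_c$ full. After that move, $J_\ell$ and $J_{\neg\ell}$ keep $U_\ell$ full until the end.

So $L_{c,\ell}$ must enter and release $U_\ell$ before that move. But it cannot release $U_\ell$ without visiting $V_c$, which is full throughout that time. This contradiction shows that every clause is satisfied. ∎
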